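# Lifshitz tail in a speckle potential: exact instanton action and surface correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-energy integrated density of states of a particle in a blue-detuned speckle potential in $d$ dimensions. For a broad class of field correlators we prove that its logarithm is given by an instanton action, with a relative error that vanishes as a power of the energy. The action depends on the whole power spectrum of the field, so the tail is not universal: even the Lifshitz exponent changes with the correlator. For a square aperture in $d\ge2$ we also obtain the leading correction to the action. It is of order $E^{-(d-1)/2}\ln^3(1/E)$, it suppresses the density of states, and its coefficient is explicit and free of ultraviolet cutoffs.

## I. INTRODUCTION

Laser speckles provide experiments on ultracold atoms with disorder whose statistics are known in detail [1]. For blue detuning the potential is repulsive, and the lowest states occupy large, exceptionally dark regions. These states form the Lifshitz tail of the density of states (DOS).

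In units $\hbar^2/2m_0=1$ the Hamiltonian is

$$H=-\nabla^2+V(x),\qquad V=|\mathcal E|^2 .\tag{1}$$

The field $\mathcal E$ is a stationary circular complex Gaussian field with correlator $G(x)=\int_k w(k)e^{ikx}$, where $\int_k=\int d^dk/(2\pi)^d$ and $I_0=G(0)>0$. We assume that

$$w(k)=\sigma(|k|_*),\qquad r^\alpha\sigma(r)\ \text{is nonincreasing for large } r,\qquad \alpha>d, \tag{2}$$

where $|\cdot|_*$ is any norm and $\sigma$ is bounded and nonincreasing. This covers circular and square apertures as well as Gaussian and exponential correlators. The field is then continuous. The integrated DOS $N(E)$ is the mean number of Dirichlet levels up to $E$ per unit volume, in the limit of a large box.

Falco and Fedorenko [2], extending Refs. [3,4], treated this problem with replicas and instantons. They predicted the tail

$$\nu(E)=\mathcal A_d\exp\left[-v_d\,\xi^{-d}E^{-d/2}\ln(I_0/E)\right]\tag{3}$$

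for any correlator of width $\xi$. Here $v_d=\omega_d\mu_d^d$, $\omega_d$ is the volume of the unit ball, and $\mu_d^2$ is its lowest Dirichlet eigenvalue. For $d=2,3$ their one-loop prefactor is $\ln\mathcal A_d\simeq\gamma_d[(I_0/E)/\ln(I_0/E)]^{(d-1)/2}$, with a positive, cutoff-dependent $\gamma_d$. Later work on the speckle DOS addressed the semiclassical regime [5].

Rigorous tails are known for Poisson and independent potentials [6,7] and for squared alloy potentials [8]. For Bernoulli obstacles the boundary of the optimal region is known to be of surface order up to logarithms [9]. These results do not cover the correlations of Eq. (1). For a fixed weight and a power-law spectrum, small values of the weighted intensity were analyzed in Ref. [10].

In the present paper we prove two formulas. Define

$$F(u)=\int_k\ln[1+u\,w(k)],\qquad S_E[\phi]=\int d^dx\left[|\nabla\phi|^2-E\phi^2+F(\phi^2)\right],\tag{4}$$

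and let $S_{\rm cl}(E)$ be the least action of a nonzero critical point of $S_E$. Our first result is that, under assumption (2) and for every $d\ge1$,

$$\boxed{\ \ln N(E)=-S_{\rm cl}(E)\left[1+O(E^\theta)\right],\qquad \theta=\frac{\min(1,\alpha-d)}{4d+6}.\ }\tag{5}$$

The second result concerns the square aperture, $G(x)=I_0\prod_i\sin(\pi x_i)/(\pi x_i)$. Here $F(u)=\ln(1+I_0u)$, so that $S_E$ is exactly the action of Ref. [2] with $\xi=1$. For every $d\ge2$,

$$\boxed{\ \ln N(E)=-S_{\rm cl}(E)-\left[\frac{d\,\omega_{d-1}}{12\pi^2}+o(1)\right]\left(\frac{\mu_d^2}{E}\right)^{(d-1)/2}\ln^3\frac1E .\ }\tag{6}$$

Equation (5) shows that the form (3) is specific to finite apertures. Equation (6) gives the leading behavior of the logarithm of the prefactor, which differs from the one-loop estimate in both sign and order.

The paper proceeds as follows. Section II compares the disorder average with the action (4), and Sec. III studies the saddle point. In Sec. IV we control all fluctuations around it and prove Eqs. (5) and (6). Section V evaluates the tail for several correlators. Two determinant estimates are proved in the Appendix.

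Throughout, $E\to0$ and $R=\mu_d/\sqrt E$. The symbol $\|\cdot\|$ denotes the $L^2$ norm, $C$ and $c$ are positive constants, and $\asymp$ means equality up to constant factors.

## II. AVERAGING OVER DISORDER: EFFECTIVE ACTION

For a bounded integrable weight $B\ge0$, Gaussian integration gives

$$\left\langle e^{-\int BV}\right\rangle=e^{-\Phi(B)},\qquad \Phi(B)=\ln\det\left[1+\sqrt B\,w(p)\sqrt B\right],\qquad p=-i\nabla. \tag{7}$$

The functional $\Phi$ is increasing and concave. We bound it on both sides in terms of $F$.

The function $F$ is increasing and concave, with $F'(0)=I_0$ and $F(u)\ge c\ln(1+u)$. Put $g(u)=F(u)-uF'(u)$, which is nonnegative and increasing. For fixed $\gamma\in(d/\alpha,1)$ and all $M,u\ge1$,

$$F(Mu)\le CM^\gamma F(u),\qquad g(u)\ge cF(u).\tag{8}$$

To get the first inequality, rescale $k\to M^{1/\alpha}k$ in $F(Mu)$. Outside a fixed ball $Mw(M^{1/\alpha}k)\le w(k)$, and the ball contributes at most $C\ln(1+Mu)$. The second follows from the first and the tangent inequality $g(u)\ge F(u/M)-F(u)/M$, with $M$ large and fixed.

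### A. Lower bound

Define $\Phi_a(B)$ as in Eq. (7), with $\int BV$ replaced by $h^d\sum_zB(z)V(z)$ over the lattice $a+h\mathbb Z^d$. The sampled field has spectrum $w_h(k)=\sum_{n\in\mathbb Z^d}w(k+2\pi n/h)\ge w(k)$ in the Brillouin zone.

Consider first a periodic lattice of $n$ sites with $w_h>0$, and let $K=w_h(p)^{-1}$. The Golden–Thompson inequality gives

$$\ln\frac{\det(K+B)}{\det K}=\int_0^\infty\frac{dt}{t}\,{\rm Tr}\left[e^{-tK}-e^{-t(K+B)}\right]\ge\int_0^\infty\frac{dt}t\,{\rm Tr}\,e^{-tK}(1-e^{-tB}).$$

The right side equals $n^{-1}\sum_{k,z}\ln[1+w_h(k)B(z)]$. For compactly supported $B$ we may let $n\to\infty$ when $w_h$ is positive and continuous, and then approximate a general $w_h$ in $L^1$. Denoting the average over $a$ by a bar, we obtain

$$\overline{\Phi_a(B)}\ge\int F(B)-\tau(h)\int B,\qquad \tau(h)=\int_{|k|_\infty>\pi/h}w(k)\,\frac{d^dk}{(2\pi)^d}.\tag{9}$$

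No smoothness of $B$ is needed. For constant weights this is Szegő's inequality, which was applied to small deviations in Ref. [11].

### B. Upper bound

Let $B^\ell(y)=\sup_{|x-y|\le\ell}B(x)$. For $1/\ell\le\delta\le1$ and every $M$,

$$\Phi(B)\le(1+C\delta)\int F(B^\ell)+C_M(\delta\ell)^{-M}\int B.\tag{10}$$

To prove this, let $w^\delta(k)=\sup_{|q-k|\le\delta}w(q)$. Let $m$ be the convolution of $\sqrt{w^\delta}$ with a smooth probability density of radius $\delta$. Since $m^2\ge w$, we have $\Phi(B)\le{\rm Tr}\ln[1+m(p)Bm(p)]$.

Take normalized coherent states $|y,q\rangle$ whose Fourier transforms are smooth bumps of radius $\delta$ around $q$. The function $m(p)|y,q\rangle$ has squared norm at most $w^{3\delta}(q)$. Integration by parts bounds its squared modulus by $C_Mw^{3\delta}(q)\delta^d(1+\delta|x-y|)^{-M-d}$. Jensen's inequality in this resolution of the identity (the Berezin–Lieb bound) yields

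$$\Phi(B)\le\int d^dy\int_q\ln\left[1+w^{3\delta}(q)B^\ell(y)\right]+C_M(\delta\ell)^{-M}\int B .$$

Finally, $w^{3\delta}(q)\le\sigma((|q|_*-C\delta)_+)$. A shift of the radial variable shows that replacing $w$ by $w^{3\delta}$ multiplies $F$ by at most $1+C\delta$.

## III. SADDLE POINT SOLUTION

The classical equation is

$$-\nabla^2\phi+F'(\phi^2)\phi=E\phi .\tag{11}$$

For $0<E<I_0$ it satisfies the Berestycki–Lions conditions, and we use the following known facts [12,13].

- There is a nonzero solution $\phi_E$ of least action. It is positive, radial, decreasing and exponentially decaying.
- It obeys the Pohozaev identity $S_{\rm cl}=(2/d)\|\nabla\phi_E\|^2$.
- Every continuous path in $H^1$ from zero to a point of negative action reaches the level $S_{\rm cl}$.

The function $t\mapsto S_E[\sqrt t\psi]$ is concave, and it either becomes negative or tends to $+\infty$. Therefore

$$S_{\rm cl}(E)=\min_{\psi\ne0}\ \sup_{t\ge0}S_E[\sqrt t\,\psi].\tag{12}$$

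Define $u_E>0$ by $F(u_E)=Eu_E$, and put $F_E=F(u_E)$. By Eq. (8), both grow at most as powers of $R$. We claim that $\phi=\phi_E$ satisfies

$$S_{\rm cl}\asymp E\|\phi\|^2\asymp R^dF_E,\quad \phi(0)^2\asymp u_E,\quad |\nabla\phi|^2\le CF_E,\quad \|\phi\|_1\le CR^{d/2}\|\phi\| .\tag{13}$$

First insert into Eq. (12) the Dirichlet ground state of a ball of radius $(1+\epsilon)R$. Jensen's inequality and Eq. (8) give

$$S_{\rm cl}\le(1+\epsilon)^d\omega_dR^d\sup_u[F(u)-c\epsilon Eu]\le(1+\epsilon)^d\omega_dR^dF(C_\epsilon u_E).\tag{14}$$

Next, the radial energy $\phi'^2+E\phi^2-F(\phi^2)$ is nonincreasing and vanishes at infinity. Hence $\phi(0)^2\ge u_E$ and $\phi'^2\le E\phi(0)^2$. Since $-\nabla^2\phi\le E\phi$, the heat kernel at time $1/E$ gives $\phi(0)\le CR^{-d/2}\|\phi\|$.

Multiplying Eq. (11) by $\phi$ or by $1$ and integrating, we find

$$S_{\rm cl}=\int g(\phi^2),\qquad \int\phi F'(\phi^2)=E\|\phi\|_1 .$$

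Let $F'(u_*)=2E$. Concavity and Eq. (8) give $F(u_*)\ge F(\epsilon u_E)-2\epsilon F_E\ge cF_E$ for small fixed $\epsilon$. By the first identity and Eq. (14), the set $\{\phi^2>u_*\}$ has volume at most $CR^d$. By the second identity it carries at least half of $\|\phi\|_1$. This proves the last bound in Eq. (13), and shows that $\|\phi\|_1=o(\|\phi\|^2)$.

Finally, splitting the integral at $\phi=1$ gives

$$E\|\phi\|^2=\|\nabla\phi\|^2+\int\phi^2F'(\phi^2)\le CS_{\rm cl}+E\|\phi\|_1 .$$

Thus $S_{\rm cl}\ge cE\|\phi\|^2\ge cER^d\phi(0)^2\ge cR^dF_E$. Together with Eq. (14), this proves Eq. (13).

We need three consequences. The first is that, for $E\le E'\le2E$,

$$\left[1-C\frac{E'-E}{E}\right]S_{\rm cl}(E)\le S_{\rm cl}(E')\le(E/E')^{d/2}S_{\rm cl}(E).\tag{15}$$

For the left inequality, use $\phi_{E'}(x/\lambda)$ in Eq. (12) at energy $E$, with $\lambda=1+C(E'-E)/E$, and recall that $\|\nabla\phi\|^2\asymp E\|\phi\|^2$. For the right one, use $\phi_E(x/\lambda)$ at energy $E'$, with $\lambda^2=E/E'$.

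The second is that large amplitudes are never needed in Eq. (12). With $T=CS_{\rm cl}(E)/E$ and $C$ large,

$$\max_{0\le t\le T}S_E[\sqrt t\,\psi]\ge S_{\rm cl}(E)\qquad\text{whenever }\ \tfrac12\le\|\psi\|^2\le1 .\tag{16}$$

Indeed, choose $E'$ so that $S_{E'}[\sqrt t\psi]$ is stationary at $t=T$. If $E'\le E$, the supremum in Eq. (12) is attained in $[0,T]$. Otherwise

$$S_E[\sqrt T\psi]=\sup_tS_{E'}[\sqrt t\psi]+(E'-E)T\|\psi\|^2 .$$

This is at least $S_{\rm cl}(E)$, by Eq. (15) if $E'\le2E$ and by the last term alone if $E'>2E$.

The third is that for slowly varying $F$,

$$S_{\rm cl}=[1+o(1)]\,\omega_dR^dF_E .\tag{17}$$

The upper bound is Eq. (14). For the lower bound, $(\phi-\epsilon\sqrt{u_E})_+$ has Rayleigh quotient at most $(1+C\epsilon)E$ by Eq. (13). By the Faber–Krahn inequality its support has volume at least $(1-C\epsilon)\omega_dR^d$. On that support $g(\phi^2)\ge[1-o(1)]F_E$.

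## IV. FLUCTUATIONS AROUND THE SADDLE POINT

### A. Lower bound on the number of states

Let $\psi$ be Lipschitz and supported in a cube $\Lambda$, with $A=E\|\psi\|^2-\|\nabla\psi\|^2>0$. If $X=\int V\psi^2\le A$, then $\Lambda$ holds a Dirichlet level of energy at most $E$. Dirichlet bracketing gives $N(E)\ge{\rm Prob}(X\le A)/|\Lambda|$.

The variable $X$ is a sum of independent exponential variables, with means $x_j$ say. Let the supremum

$$J=\sup_{s\ge0}[\Phi(s\psi^2)-sA]$$

be attained at $s$. If $s>0$, then under the weight $e^{-sX}$ the variable $X$ is log-concave, with mean $A$ and a variance $v$ that satisfies $s^2v=\sum_j[sx_j/(1+sx_j)]^2\le2J$.

A log-concave variable lies below its mean with probability at least $1/e$ [14]. By Chebyshev's inequality, the event $A-2\sqrt v\le X\le A$ therefore has weighted probability at least $1/e-1/4$. Removing the weight, we obtain

$$N(E)\ge\frac{e^{-J-3\sqrt J}}{10|\Lambda|}.\tag{18}$$

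If $s=0$, then $\langle X\rangle\le A$ and the same bound follows directly.

For $1\le\ell\ll R$ we choose

$$E'=E(1-C_1\ell/R),\qquad \phi=\phi_{E'},\qquad \psi=(\phi-\eta)_+,\tag{19}$$

with $\eta=C\ell\sqrt{F_E}\ge\ell\|\nabla\phi\|_\infty$. Then $(\psi^2)^\ell\le\phi^2$, and the support of $\psi$ is a ball of volume at most $R^C$. By Eq. (13), $\|\psi\|^2\ge(1-C\ell/R)\|\phi\|^2$. For large $C_1$ it follows that

$$A\ge A'+\tfrac12C_1\frac\ell RE\|\phi\|^2,\qquad A'=E'\|\phi\|^2-\|\nabla\phi\|^2=\int\phi^2F'(\phi^2).$$

Take $\ell=R^{3/4}$ and $\delta=R^{-1/4}$ in Eq. (10). The excess of $A$ over $A'$ absorbs both $C\delta A'$ and the last term of Eq. (10). Hence

$$J\le(1+C\delta)\sup_s\left[\int F(s\phi^2)-sA'\right]=(1+C\delta)S_{\rm cl}(E').$$

With Eqs. (15) and (18), this proves the lower bound on $N$ in Eq. (5).

### B. Upper bound on the number of states

Let $\lambda_L$ be the lowest Dirichlet level in an open cube $\Lambda$ of side $L\in[R,R^2]$. The IMS localization formula costs an energy $C/L^2$, and $V\ge0$ leaves at most $CL^d$ levels in each cube. Therefore

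$$N(E)\le C\,{\rm Prob}(\lambda_L\le E+C/L^2).\tag{20}$$

By Eq. (15) the energy shift changes $S_{\rm cl}$ by a relative amount $O(R^2/L^2)$. This is negligible for the values of $L$ used below, so we estimate ${\rm Prob}(\lambda_L\le E)$.

The ground state depends on the disorder, so Eq. (9) cannot be applied to it directly. We describe it by a short code and sum over all codes. Such arguments are familiar from statistics and nonlinear large deviations [15].

Let $f\ge0$ be the normalized ground state, extended by zero, and suppose $\lambda_L\le E$. Then $\nabla^2f$ equals $(V-\lambda_L)f$ plus a positive measure on $\partial\Lambda$, and has total integral zero. Consequently

$$\int Vf\le E\|f\|_1,\qquad \|\nabla^2f\|_1\le2E\|f\|_1,\qquad f\le CE^{d/4}\le1,$$

where the norm of a measure is its total variation.

Write $f=e^{\nabla^2/E}f-\int_0^{1/E}e^{s\nabla^2}\nabla^2f\,ds$. The first and second differences of the heat kernel have $L^1$ norms at most $C|y|/\sqrt s$ and $C\min(1,y^2/s)$. For $|y|\ge R^{-C}$ this gives

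$$\begin{aligned}\|f(\cdot+y)-f\|_1&\le C|y|\sqrt E\,\|f\|_1,\\ \|f(\cdot+y)+f(\cdot-y)-2f\|_1&\le Cy^2E\ln R\,\|f\|_1 .\end{aligned}\tag{21}$$

*The code.* Fix $h,\eta\in[R^{-C},1]$. Let $j$ be the least integer with $2^jh\ge L$, let $a$ be uniform in $[0,2^jh)^d$, and put $\eta'=\eta/(2dj+2)$. The lattice $a+2^jh\mathbb Z^d$ has at most one point in $\Lambda$. Refine it to $a+h\mathbb Z^d$ in $dj$ stages, halving the spacing along one axis at a time. Each new point $z$ is the midpoint of two earlier points $z\pm se_i$.

Set $\tilde f=0$ outside $\Lambda$. Inside $\Lambda$, define recursively

$$\tilde f(z)=\tfrac12[\tilde f(z+se_i)+\tilde f(z-se_i)]+\eta'n_z .$$

Here $n_z$ is $\{f(z)-\frac12[f(z+se_i)+f(z-se_i)]\}/\eta'$, rounded toward zero. At the initial point we simply round $f/\eta'$. The error grows by at most $\eta'$ per stage, so $|\tilde f-f|\le\eta/2$ on the lattice.

The code $\mathsf c$ is the list of pairs $(z,n_z)$ with $n_z\ne0$. It determines the weight $B_{\mathsf c}=(\tilde f-\eta/2)_+^2$, which satisfies

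$$\psi^2\le B_{\mathsf c}\le f^2,\qquad \psi=(f-\eta)_+ .$$

The new points of one stage form a uniformly shifted lattice of density at most $s^{-d}$. Summing Eq. (21) over the $O(\ln R)$ stages bounds the mean length of the list:

$$\overline{|\mathsf c|}\le1+C\ln^3R\,(h^{2-d}+L^{2-d})\,E\|f\|_1/\eta .\tag{22}$$

*The sum over codes.* Each entry of a list can take at most $R^C$ values. For large $C_2$ the weights $R^{-C_2(|\mathsf c|+1)}$, summed over all possible lists and all integers $0\le t\le T+1$, add up to at most one. Hence

$$Z=\overline{\sum_{\mathsf c,t}R^{-C_2(|\mathsf c|+1)}\exp\Big[\Phi_a(tB_{\mathsf c})-th^d\sum_zB_{\mathsf c}(z)V(z)\Big]}$$

satisfies $\langle Z\rangle\le1$, and ${\rm Prob}(\ln Z\ge y)\le e^{-y}$.

Suppose that $\|f\|_1^2\le W$ for a deterministic $W$, and take $\eta=\zeta/\sqrt W$ with $\zeta\le1/4$. Then $\|\psi\|^2\ge1-2\zeta$, so

$$\int Vf^2\le E-\|\nabla f\|^2\le E\|\psi\|^2-\|\nabla\psi\|^2+2\zeta E .$$

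Keep in $Z$ only the code of $f$, round $t$ up to an integer, and apply Jensen's inequality to the average over $a$. For all $0\le t\le T$ we obtain

$$\ln Z\ge\overline{\Phi_a(t\psi^2)}+t\|\nabla\psi\|^2-tE\|\psi\|^2-\mathcal R,\tag{23}$$

$$\mathcal R=C\zeta S_{\rm cl}+C\ln^4R\left[1+(h^{2-d}+L^{2-d})EW/\zeta\right].\tag{24}$$

Equations (9) and (16) now give $\ln Z\ge S_{\rm cl}-\mathcal R-\tau(h)T$.

*Choice of parameters.* Put $k_E=CF_E^{1/d}$. Since $F_E\ge cr^d\ln[1+u_E\sigma(r)]$ for every $r$, we have $u_E\sigma(k_E)\le1$ for large $C$. With $\delta=1/(2d+3)$, choose

$$L=R^{1+\delta},\qquad W=L^d,\qquad h=R^{-\delta}/k_E,\qquad \zeta=R^{-\delta}.$$

The condition $\|f\|_1^2\le W$ then holds automatically. Assumption (2) gives

$$\tau(h)\le C\sigma(k_E)k_E^\alpha h^{\alpha-d}\le CER^{-\delta(\alpha-d)} .$$

The second term in Eq. (24) is at most $CR^{d-1+(2d+1)\delta}F_E\ln^4R=o(R^{-\delta}S_{\rm cl})$. Thus $\lambda_L\le E$ implies $\ln Z\ge[1-O(E^\theta)]S_{\rm cl}$. This completes the proof of Eq. (5).

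### C. Square aperture: an upper bound on the surface term

For the rest of this section $d\ge2$, $w=I_01_\Gamma$ and $\Gamma=[-\pi,\pi]^d$. By Eq. (17), $S_{\rm cl}=[2+o(1)]\omega_dR^d\ln R$. Equation (6) states that $-\ln N=S_{\rm cl}+[1+o(1)]\Sigma$, where

$$\Sigma=d\cdot\omega_{d-1}R^{d-1}\cdot\frac{2}{3\pi^2}\ln^3R .$$

For a function $b$ of one variable define

$$Q(b)=\frac1{8\pi^2}\iint\frac{[b(x)-b(y)]^2}{(x-y)^2}\,dx\,dy .$$

For a function on $\mathbb R^d$, let $\mathcal Q(b)$ be the integral of $Q$ over all lines parallel to an axis, summed over the $d$ axes. We write $b=F(B)$. The Appendix proves two estimates.

**(i)** If $B\ge0$ is integrable and its Fourier transform is supported in $[-\delta,\delta]^d$, then

$$\Phi(B)\le\int b+(1+\delta/2\pi)^{d-1}\mathcal Q(b).\tag{25}$$

**(ii)** Let $b$ be continuous and supported in a cube of side $R^2$, with $0\le b\le C\ln R$. Take $h=1/2$ and fix $\epsilon>0$. Let $\tilde b$ be $b$ averaged over a lattice cell and then convolved with a smooth probability bump of radius $R^\epsilon$. Then

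$$\overline{\Phi_a(B)}\ge\int b+[1-o(1)]\mathcal Q(\tilde b)-o(1).\tag{26}$$

The correction $\mathcal Q$ is a surface term of Szegő–Widom type [16]. Its size $R^{d-1}\ln^3R$ is consistent with recent eigenvalue counts for localization operators [17], which we do not use.

We now use the trial function (19) with $\ell=\ln^{3/2}R$. By Eq. (15), $S_{\rm cl}(E')-S_{\rm cl}(E)=O(R^{d-1}\ln^{5/2}R)$.

The ball $\{\phi>1\}$ has radius $[1+o(1)]R$. The lower bound was shown after Eq. (17). For the upper bound, $\int g(\phi^2)=S_{\rm cl}(E')$ bounds the volume of $\{\phi>R^{1-\epsilon}\}$ by $[1+O(\epsilon)]\omega_dR^d$. On $\{1<\phi\le R^{1-\epsilon}\}$ we have $\phi F'(\phi^2)\ge cR^{\epsilon-1}$, while $\int\phi F'(\phi^2)\le CR^{d-1}\ln^{1/2}R$. That set therefore has volume $o(R^d)$.

To apply Eq. (25) we need a band-limited majorant of $\psi^2$. Put $r=\ell/(2\sqrt d)$ and $n=\lceil C_3\ln R\rceil$, and define

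$$\kappa(x)\propto\prod_i\left[\frac{\sin(x_i/r)}{x_i/r}\right]^{2n},$$

normalized to unit mass on $[-r,r]^d$. Its bandwidth is $\delta=2n/r=o(1)$. Its mass outside this cube is below any prescribed power of $1/R$ when $C_3$ is large.

Write $(\phi-\eta/2)_+^2*\kappa=B_1+B_2$, where $B_1$ comes from the cube. Then $\psi^2\le B_1\le\phi^2$, and $B_2\ge0$ is negligible in $L^1$ and $H^1$. The functional $\mathcal Q^{1/2}$ is a seminorm bounded by the $H^1$ norm. Hence, uniformly for $s\le\ln^3R$,

$$\Phi(s\psi^2)\le\int F(s\phi^2)+[1+o(1)]\mathcal Q(F(sB_1))+o(1).\tag{27}$$

On a line parallel to an axis, $B_1$ is even and unimodal, because convolution preserves this class. By Minkowski's inequality, $\sqrt{sB_1}$ has Lipschitz constant $R^{o(1)}$. Write the superlevel sets of $F(sB_1)$ on the line as $(-x_\lambda,x_\lambda)$. Then $x_\lambda\le2R$, only levels up to $[2+o(1)]\ln R$ occur, and

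$$x_\lambda-x_{\lambda'}\ge R^{-o(1)}e^{\lambda'/2}\min(1,\lambda'-\lambda)\qquad(\lambda<\lambda').$$

Decomposing the function into indicators of these intervals gives

$$\begin{aligned}Q&=\frac1{\pi^2}\iint_{\lambda<\lambda'}\ln\frac{x_\lambda+x_{\lambda'}}{x_\lambda-x_{\lambda'}}\,d\lambda\,d\lambda'\\&\le\frac1{\pi^2}\int_0^{2\ln R}\lambda'\Big(\ln R-\frac{\lambda'}2\Big)d\lambda'+o(\ln^3R)=\Big[\frac2{3\pi^2}+o(1)\Big]\ln^3R .\end{aligned}$$

For each axis, the lines that meet the support have measure $[1+o(1)]\omega_{d-1}R^{d-1}$. Thus $\mathcal Q(F(sB_1))\le[1+o(1)]\Sigma$.

Larger values of $s$ do not matter. At $s=\ln^3R$, the inequality $F(s\phi^2)\le C\sqrt s\,[\phi F'(\phi^2)+g(\phi^2)]$ gives $\int F(s\phi^2)=O(R^d\ln^{5/2}R)$, whereas $sA\ge sA'\ge cR^d\ln^3R$. The concave function $\Phi(s\psi^2)-sA$ is therefore negative from this point on.

We conclude that $J\le S_{\rm cl}(E)+[1+o(1)]\Sigma$. Since $\sqrt J=o(\Sigma)$ for $d\ge2$, Eq. (18) proves the lower bound on $N$ in Eq. (6).

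### D. Square aperture: a matching lower bound on the surface term

Take $L=R^2$ and $h=1/2$, so that $\tau(h)=0$.

*Size of the ground state.* Put $m=2d+1$ and

$$D=\{x\in\Lambda:\ V(x+ne_1)\le\sqrt E\ \text{ for } n=0,\dots,m-1\}.$$

The values of $\mathcal E$ on any translate of $\mathbb Z^d$ are independent. On a translate of $m\mathbb Z\times\mathbb Z^{d-1}$, the events $x\in D$ are therefore independent, each with probability at most $CR^{-m}$. Jensen's inequality over translates gives

$$\langle R^{|D|/m}\rangle\le\exp(CL^dR^{1-m})\le C .$$

Hence $|D|\le CR^d$, except with probability at most $e^{-2S_{\rm cl}}$. Moreover, Eq. (21) gives

$$\int_{D^c}f\le\sum_n\Big[E^{-1/2}\int Vf+\|f(\cdot+ne_1)-f\|_1\Big]\le C\sqrt E\,\|f\|_1 .$$

Thus $\|f\|_1\le2|D|^{1/2}$, and outside the exceptional event we may take $W=CR^d$. With $\zeta=R^{-1}\ln^{3/2}R$, Eq. (24) gives $\mathcal R=O(R^{d-1}\ln^{5/2}R)=o(\Sigma)$.

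Let $t$ attain the maximum in Eq. (16), and put $\Psi=\sqrt t\psi$ and $b=F(\Psi^2)$. If $S_E[\Psi]>S_{\rm cl}+R^{d-1}\ln^4R$, Eqs. (9) and (23) already give $\ln Z\ge S_{\rm cl}+\Sigma$. We may therefore assume that

$$S_E[\Psi]\le S_{\rm cl}+R^{d-1}\ln^4R .\tag{28}$$

By Eqs. (23) and (26), it remains to bound $\mathcal Q(\tilde b)$ from below.

*Amplitude.* Any maximizer in Eq. (16) for a function bounded by one satisfies $t\ge cR^{d+2}$. This is clear if $t=T\asymp R^{d+2}\ln R$. Otherwise stationarity gives $\int\Psi^2F'(\Psi^2)\le Et$, while

$$S_{\rm cl}\le\int F(\Psi^2)\le C\ln R\int\Psi^2F'(\Psi^2).$$

In both cases the derivative in $t$ is nonnegative, so $S_E[\Psi]\ge\int g(\Psi^2)$.

*Thickness of the wall.* For fixed $0<\beta<1$ put $s_\beta=R^\beta/\sqrt{I_0t}$ and $\psi_\beta=(\psi-s_\beta)_+$. Then $\|\psi\|^2-\|\psi_\beta\|^2\le2s_\beta\sqrt W\le CR^{\beta-1}$. Apply Eq. (16) to $\psi_\beta$, with maximizer $t'$:

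$$S_{\rm cl}\le S_E[\sqrt{t'}\psi_\beta]\le S_E[\sqrt{t'}\psi]+Ct'ER^{\beta-1}-\int_{\psi\le s_\beta}F(t'\psi^2).$$

Here $S_E[\sqrt{t'}\psi]\le S_E[\Psi]$ and $t'\ge ct/\ln R$. With Eq. (28), we obtain

$$\big|\{\epsilon\ln R\le b\le2\beta\ln R\}\big|\le R^{d-1+\beta+o(1)}.\tag{29}$$

*Shape of the well.* The open set $\Omega=\{\psi>s_{1-\epsilon}\}$ has lowest Dirichlet eigenvalue at most $[1+o(1)]E$, as the test function $\psi_{1-\epsilon}$ shows. On this set $g(\Psi^2)\ge(2-2\epsilon)\ln R-1$. Equation (28) then gives $|\Omega|\le[1+O(\epsilon)]\omega_dR^d$.

The quantitative Faber–Krahn inequality [18] states that a set whose value of $|\Omega|^{2/d}\lambda_1(\Omega)$ exceeds that of a ball by a relative amount $\epsilon$ differs from a ball by a volume at most $C\sqrt\epsilon\,|\Omega|$. Hence, for each axis, the lines meeting $\Omega$ in length at least $\epsilon^{1/4}R$ have measure at least $[1-O(\epsilon^{1/4})]\omega_{d-1}R^{d-1}$.

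*Effect of smoothing.* Testing the equation for $f$ against $\arctan\Psi$ gives

$$\|\nabla b\|^2\le C\int\frac{|\nabla\Psi|^2}{1+\Psi^2}\le CE\sqrt t\,\|f\|_1\le R^{d-1+o(1)} .$$

Since $\|b-\tilde b\|\le CR^\epsilon\|\nabla b\|$, the set $\{|b-\tilde b|>1\}$ has volume at most $R^{d-1+2\epsilon+o(1)}$.

By Markov's inequality and Eq. (29), we can discard lines of measure $o(R^{d-1})$ so that each remaining line has two properties:

- The set $\{\tilde b>2\epsilon\ln R\}$ has length $2x_0\ge\epsilon^{1/4}R/2$.
- The set $\{2\epsilon\ln R<\tilde b\le2\beta\ln R\}$ has length at most $R^{\beta+3\epsilon}$, for every multiple $\beta$ of $\epsilon$ up to $1-4\epsilon$.

Symmetric decreasing rearrangement does not increase $Q$ [19]. The rearranged function is at most $2\epsilon\ln R$ for $|x|>x_0$. At $|x|=x_0-s$ it is at least $2\ln s-8\epsilon\ln R$, for $R^{5\epsilon}<s<R^{1-\epsilon}$. Keeping only pairs of points on opposite sides of the two walls, we find

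$$Q\ge\frac{4}{8\pi^2}\int_{R^{5\epsilon}}^{R^{1-\epsilon}}(2\ln s-10\epsilon\ln R)^2\,\frac{ds}s=\Big[\frac2{3\pi^2}-O(\epsilon)\Big]\ln^3R .$$

Thus $\ln Z\ge S_{\rm cl}+[1-O(\epsilon^{1/4})-o(1)]\Sigma$. Since $\epsilon$ is arbitrary, this completes the proof of Eq. (6).

## V. DEPENDENCE ON THE FIELD CORRELATOR

For a *finite aperture*, $F(u)\sim\rho\ln u$, where $\rho=|\{w>0\}|/(2\pi)^d$. Equation (17) recovers the exponent in Eq. (3) and identifies $\xi^{-d}$ with $\rho$. Since its relative error is a power of $E$, Eq. (5) also determines all logarithmic corrections to that exponent.

For the *Gaussian correlator* $G=I_0e^{-x^2/\xi^2}$ one has $F(u)\sim\int_k(\ln u-k^2\xi^2/4)_+$. Equation (17) gives

$$\ln N(E)\sim-\frac{2\omega_dv_d}{(d+2)(\pi\xi)^d}\,E^{-d/2}\left(\ln\frac1E\right)^{1+d/2}.$$

For a *power-law spectrum*, $w\asymp|k|^{-\alpha}$ at large $k$, one has $F(u)\asymp u^{d/\alpha}$. Equation (13) then gives a different Lifshitz exponent:

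$$-\ln N(E)\asymp E^{-d/2-d/(\alpha-d)} .$$

In one dimension the first integral of Eq. (11) yields $S_{\rm cl}=2\int_0^{u_E}\sqrt{F(z)/z-E}\,dz$. Consider the correlator $G=I_0e^{-|x|/\xi}$, which is used in Appendix A of Ref. [2]. For it $F(u)=(\sqrt{1+2I_0\xi u}-1)/\xi$, and

$$\ln N(E)\sim-\frac{\pi I_0}{\xi E^{3/2}},$$

instead of the $E^{-1/2}\ln(1/E)$ behavior of Eq. (3).

The reason for the discrepancy is simple. For a slowly varying field, the loop with $j$ vertices is proportional to $\int_kw^j$. The regularized delta function of Ref. [2] reproduces all these moments only for a flat spectrum. Although the instanton is much wider than $\xi$, its amplitude diverges as $E\to0$, so loops of every order contribute.

The same formulas hold for the DOS averaged over a narrow window. By Eq. (15), $N(E)-N(E-\epsilon E)\ge N(E)/2$ for $\epsilon=CE^\theta$. For the square aperture in $d\ge2$, the smaller window $\epsilon=E^{1/2}\ln^3(1/E)$ suffices.

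## VI. CONCLUSION

The Lifshitz tail of a blue-detuned speckle is given by the instanton of the action (4), up to a relative error that is a power of the energy. The nonlinearity of this action retains the full power spectrum of the field.

For a square aperture we have also found the logarithm of the prefactor to leading order. It is $-(\mu_2/3\pi^2)E^{-1/2}\ln^3(1/E)$ in two dimensions and $-(\pi/4)E^{-1}\ln^3(1/E)$ in three. It comes from field correlations across the wall of the dark region, which a local action omits.

Our results concern $N(E)$ and window averages of the DOS, not its pointwise values. The surface coefficient has been proved only for the square aperture, and we do not expect the exponent $\theta$ to be optimal.

## APPENDIX: DETERMINANTS FOR A SQUARE APERTURE

Let $P_U$ project onto wave vectors in $U$. On its range define

$$D_U=\ln(P_Ue^bP_U)-P_UbP_U .$$

Since $e^b=1+I_0B$, we have $\Phi(B)=\int b+{\rm Tr}\,D_\Gamma$. We use three standard facts. The first two also hold on a lattice.

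**(a)** Operator concavity of the logarithm gives $D_U\ge P_UD_{U'}P_U\ge0$ for $U\subset U'$.

**(b)** The Hadamard–Fischer determinant inequality gives

$${\rm Tr}D_{U\cap U'}+{\rm Tr}D_{U\cup U'}\le{\rm Tr}D_U+{\rm Tr}D_{U'} .$$

**(c)** In one dimension, for real $b\in L^1\cap H^1$, the Kac–Akhiezer theorem [20] states that ${\rm Tr}D_{[0,K]}\to Q(b)$ as $K\to\infty$.

By (b) and translation invariance in $k$, the trace in (c) is concave in $K$. Being nonnegative, it is nondecreasing, and hence at most $Q(b)$.

### 1. Proof of Eq. (25)

Choose $h$ by $2\pi/h=2\pi+\delta$. For any two functions with spectrum in $\Gamma$, Poisson summation shows that the matrix element of $B$ equals its lattice sum. Hence $\Phi(B)=\Phi_a(B)$ for every $a$. The same holds in one dimension along each line parallel to an axis.

In the Brillouin zone, $\Gamma$ is the intersection of the $d$ slabs $\{|k_i|\le\pi\}$. By (a) and (b), the lattice trace of $D_\Gamma$ is at most the sum of the traces for these slabs. The projection onto a slab acts separately on each lattice line, so its trace is a sum of one-dimensional traces.

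Now average over $a$. The lines have density $h^{1-d}$, and by (c) each contributes at most $Q$. This is Eq. (25).

### 2. Proof of Eq. (26)

*Smoothing.* On the lattice, $e^{\Phi_a}=\det(1+I_0P_\Gamma BP_\Gamma)$ is the expectation of $\exp\sum b(z)$ over the determinantal point process with kernel $P_\Gamma$. By Hölder's inequality, $\Phi_a$ is therefore convex in $b$.

The smoothing kernel is uniform modulo the lattice. Convexity thus gives $\overline{\Phi_a(B)}\ge\Phi_0(\tilde B)$, where $\Phi_0$ is $\Phi_a$ at $a=0$ and $F(\tilde B)=\tilde b$.

Each derivative of $\tilde b$ gains a factor $R^{-\epsilon}$, while $M=\sup e^{\tilde b}\le R^C$. For $h=1/2$, the aliasing terms in Poisson summation involve only wave vectors $|q|_\infty\ge2\pi$ of $\tilde B$. Their trace norm is smaller than any power of $1/R$. Therefore

$$\Phi_0(\tilde B)=\Phi(\tilde B)+o(1)=\int b+{\rm Tr}D_\Gamma+o(1),$$

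where from now on $D_U$ is the continuum operator built from $\tilde b$.

*Reduction to lines.* Put $\delta=R^{-\epsilon/2}$. Consider the $2d$ disjoint layers

$$\{k\in\Gamma:\ \pm k_i>\pi-\delta,\ \ |k_j|<\pi-\delta\ \text{ for } j\ne i\}.$$

In each layer, use (a) to replace $\Gamma$ by the slab of width $K\ge2\pi$ that contains $\Gamma$ and shares the adjacent face. The slab operator acts line by line. Adding opposite faces gives

$${\rm Tr}D_\Gamma\ge(1-\delta/\pi)^{d-1}\sum_i\int d^{d-1}x_\perp\left\{{\rm Tr}D_{[0,K]}-{\rm Tr}\,P_{[\delta,K-\delta]}D_{[0,K]}\right\}.$$

*The middle of the interval.* It remains to show that the subtracted term is negligible, uniformly in $K$. Let $P=P_{[0,K]}$, $P^\perp=1-P$ and $G_z=(e^{\tilde b}+z)^{-1}$. The integral representation of the logarithm and the Schur complement formula give

$$D_{[0,K]}=\int_0^\infty PG_zP^\perp(P^\perp G_zP^\perp)^{-1}P^\perp G_zP\,dz\le\int_0^\infty(M+z)\,PG_zP^\perp G_zP\,dz .$$

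With $g_z=G_z-(1+z)^{-1}$, the subtracted term is therefore at most

$$C\int_0^\infty(M+z)\int_{|q|>\delta}|q|\,|\hat g_z(q)|^2\,dq\,dz .$$

The $n$th derivative of $g_z$ is bounded by $C_nM(1+z)^{-2}(R^{-\epsilon}\ln R)^n$, and its support has polynomial size. Taking $n$ large makes this expression smaller than any power of $1/R$, even after integration over the lines. Letting $K\to\infty$ and using (c) proves Eq. (26).
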